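\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage[textwidth=17cm, textheight=24.5cm, centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \Q {\mathbb Q}
\def \X {\mathcal{X}}

\numberwithin{equation}{section}

\begin{document}

\title[Double ergodic averages along fractional powers]{A short proof of the pointwise convergence of double ergodic averages along fractional powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiao's theorem that, for $1<c<2$ and non-zero real $\alpha,\beta$, the averages
\[
\frac1N\sum_{n=1}^N f(T^{\lfloor \alpha n^c\rfloor}x)g(T^{\lfloor \beta n^c\rfloor}x)
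\]
of bounded functions converge almost everywhere in every measure preserving system. The only oscillatory estimate needed is van der Corput's derivative test for a monomial phase.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf measure preserving system} $(X,\X,\mu,T)$ consists of a Lebesgue probability space together with an invertible transformation $T$ that preserves $\mu$. This paper concerns the almost everywhere convergence of double ergodic averages whose two iterates grow at the same rate. For linear iterates, the basic result is Bourgain's double recurrence theorem, which Krause extended to allow one irrational coefficient.

\begin{thm}[{\cite{Bourgain}, \cite[Theorem 1.1]{Krause}}]\label{thm:BK}
If $\alpha\in\R$ and $\beta\in\Q$, then in every measure preserving system the averages
\[
\frac1N\sum_{n=1}^N f(T^{\lfloor \alpha n\rfloor}x)g(T^{\lfloor \beta n\rfloor}x),\qquad f,g\in L^\infty(\mu),
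\]
converge almost everywhere.
\end{thm}

Daskalakis \cite[Theorem 1.7]{Daskalakis} obtained the same conclusion for the sparse iterates $\lfloor n^c\rfloor$ and $-\lfloor n^c\rfloor$ when $1<c<23/22$. Fornal and Krause \cite[Proposition 1.5]{FK} reached $1<c<7/6$. Xiao's theorem covers all exponents between $1$ and $2$, with arbitrary non-zero real coefficients.

\begin{thm}[{\cite[Theorem 1.4]{Xiao}}]\label{thm:main}
Suppose that $1<c<2$ and $\alpha,\beta\in\R\setminus\{0\}$. For every measure preserving system $(X,\X,\mu,T)$ and all $f,g\in L^\infty(\mu)$, the averages
\begin{equation}\label{eq:main}
\frac1N\sum_{n=1}^N f(T^{\lfloor \alpha n^c\rfloor}x)g(T^{\lfloor \beta n^c\rfloor}x)
\end{equation}
converge as $N\to\infty$ for $\mu$-a.e. $x\in X$.
\end{thm}

We give a simpler proof of Theorem~\ref{thm:main}. The overall plan is Xiao's: pass to the suspension flow, and compare the discrete averages with continuous ones in $L^2$, with a power saving. The continuous averages converge by the flow version of Theorem~\ref{thm:BK}.

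The difficulty lies in the comparison. In \cite{Xiao}, the error is first expanded by Poisson summation, and the interactions of the resulting modes are then estimated. The off-diagonal terms require stationary phase, a case analysis, and a count of resonances by the divisor bound. The diagonal terms require a second Poisson transformation and uniform control of a family of inverse functions.

None of these steps is needed here. We linearize $t^c$ on short blocks before using any Fourier analysis. The change of variables then becomes explicit, and everything reduces to comparing $\sum_r e(Ar^{-p})$ with the corresponding integral.

Besides the plan, we take two ideas from \cite{Xiao}: applying the spectral theorem to correlations at a fixed shift (Proposition 3.2 there), and using a high order derivative test for a phase of negative power type (Section 3.3 there). Taylor approximation on short blocks is a standard device for these sequences; see, for instance, \cite{Fra10,Spiegelhofer}. No result of \cite{Xiao} is assumed. We quote only the linear Theorem~\ref{thm:flow}, the equidistribution of $\alpha n^c$ modulo one, the spectral theorem, and the classical derivative test. These four inputs are also used in \cite{Xiao}.

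\medskip
\noindent\textbf{Structure of the paper.}
In Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from a Hilbert space estimate, Theorem~\ref{thm:comp}, whose proof occupies Section~\ref{sec:comp}. The exponential sums are treated in Appendix~\ref{app}.

\medskip
\noindent\textbf{Notation.}
The integer and fractional parts of $t\in\R$ are $\lfloor t\rfloor$ and $\{t\}$, and $\|t\|_{\R/\Z}$ is its distance to $\Z$. We put $e(t)=\exp(2\pi it)$. A finite complex measure $\sigma$ on $\R$ has variation measure $|\sigma|$ and Fourier transform $\widehat\sigma(\xi)=\int e(-\xi t)\,d\sigma(t)$, and the same convention applies to functions. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, with subscripts indicating the dependence of $C$. We write $A\asymp B$ when $A\lesssim B\lesssim A$.

\section{Reduction to Theorem~\ref{thm:comp}}\label{sec:reduction}

\begin{defn}
A {\bf measurable flow} on a Lebesgue probability space $(Y,\nu)$ is a one-parameter group $(S^t)_{t\in\R}$ of measure preserving transformations for which $(t,y)\mapsto S^ty$ is measurable. A measurable function $F$ on $Y$ is {\bf orbitally Lipschitz} if $|F|\le1$ and there is a constant $C$ with $|F(S^ty)-F(y)|\le C|t|$ for all $t$ and $y$.
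\end{defn}

Let the data of Theorem~\ref{thm:main} be given, normalized so that $|f|,|g|\le1$ everywhere. We work with the suspension flow
\[
Y=X\times[0,1),\qquad \nu=\mu\times\mathrm{Leb},\qquad S^t(x,s)=(T^{\lfloor s+t\rfloor}x,\{s+t\}).
\]
For orbitally Lipschitz $F$ and $G$, put $V(u)=(F\circ S^{\alpha u})(G\circ S^{\beta u})$ and
\[
D_N(F,G)=\frac1N\sum_{n=1}^NV(n^c),\qquad C_N(F,G)=\frac1N\int_0^NV(t^c)\,dt.
\]

\subsection{Passage to orbitally Lipschitz functions}

\begin{lemma}\label{lem:lift}
Suppose that $D_N(F,G)$ converges $\nu$-a.e. whenever $F$ and $G$ are orbitally Lipschitz. Then the averages \eqref{eq:main} converge $\mu$-a.e.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1/4$, let $\phi(t)=\min\{1,\|t\|_{\R/\Z}/\varepsilon\}$, $F(x,s)=f(x)\phi(s)$ and $G(x,s)=g(x)\phi(s)$. Then
\[
F(S^t(x,s))=f(T^{\lfloor s+t\rfloor}x)\phi(s+t).
\]
This is $\varepsilon^{-1}$-Lipschitz in $t$, because $\phi$ vanishes on $\Z$. It equals $f(T^{\lfloor t\rfloor}x)$ when $s<\varepsilon$ and $\|t\|_{\R/\Z}\ge2\varepsilon$. The same holds for $G$ and $g$.

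By Fubini's theorem, there is $s\in[0,\varepsilon)$ such that $D_N(F,G)(x,s)$ converges for a.e. $x$. Its $n$-th term agrees with that of \eqref{eq:main} unless $\alpha n^c$ or $\beta n^c$ is within $2\varepsilon$ of an integer. Both sequences are equidistributed modulo one \cite[Theorem 1.3]{Bosh}, so these $n$ have upper density at most $8\varepsilon$. Hence, for a.e. $x$, all limit points of \eqref{eq:main} lie in a disc of radius $16\varepsilon$. Now let $\varepsilon\to0$ along a sequence.
\end{proof}

\subsection{The continuous averages}

Huang, Shao and Xiao derived the following from Theorem~\ref{thm:BK} by sampling the flow at small time steps.

\begin{thm}[{\cite[Theorem 2.9]{HSX}}]\label{thm:flow}
For every measurable flow, every $\gamma\in\R$ and all $F,G\in L^\infty(\nu)$, the averages $\frac1U\int_0^UF(S^uy)G(S^{\gamma u}y)\,du$ converge as $U\to\infty$ for $\nu$-a.e. $y$.
\end{thm}

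The passage from $u$ to $t^c$ is a standard change of variables; compare \cite[Lemma 7.2]{Fra23}.

\begin{lemma}\label{lem:cont}
If $F$ and $G$ are orbitally Lipschitz, then $C_N(F,G)$ converges $\nu$-a.e.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:flow} to $(S^{\alpha t})_{t\in\R}$ with $\gamma=\beta/\alpha$. For a.e. $y$, the bounded function $M(U)=\frac1U\int_0^UV(u)(y)\,du$ has a limit at infinity. Since $\frac{d}{dt}\bigl(t^cM(t^c)\bigr)=ct^{c-1}V(t^c)(y)$, integration by parts gives
\[
C_N(F,G)(y)=\frac1cM(N^c)+\frac{c-1}{cN}\int_0^NM(t^c)\,dt,
\]
which tends to the same limit.
\end{proof}

\subsection{Comparison of the two averages}

\begin{lemma}\label{lem:diff}
Assume Theorem~\ref{thm:comp}. If $F$ and $G$ are orbitally Lipschitz, then the difference $E_N=D_N(F,G)-C_N(F,G)$ tends to zero $\nu$-a.e.
\end{lemma}

\begin{proof}
The map $V:\R\to L^2(\nu)$ is Lipschitz and bounded by one. Put $F_h=(F\circ S^{\alpha h})\overline F$ and $G_h=(G\circ S^{\beta h})\overline G$. The invariance of $\nu$ gives
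\[
\langle V(u+h),V(u)\rangle=\bigl\langle G_h\circ S^{(\beta-\alpha)u},\overline{F_h}\bigr\rangle .
\]
A measurable flow acts on $L^2(\nu)$ as a strongly continuous unitary group. By the spectral theorem \cite[Theorem 4.45]{Folland}, the right side therefore equals $\int e(\xi u)\,d\sigma_h(\xi)$ for a complex measure with $|\sigma_h|(\R)\le\|F_h\|_2\|G_h\|_2\le1$. Thus Theorem~\ref{thm:comp} applies, and $\|E_N\|_2=O(N^{-\delta})$.

Let $N_j=j^\ell$, where $\ell$ is an integer with $2\ell\delta>1$. Then $\sum_j\|E_{N_j}\|_2^2<\infty$, so $E_{N_j}\to0$ a.e. The full sequence follows, since $N_{j+1}/N_j\to1$ and $|NE_N-N_jE_{N_j}|\le2(N-N_j)$ for $N_j\le N<N_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:cont} and~\ref{lem:diff} verify the hypothesis of Lemma~\ref{lem:lift}.
\end{proof}

\section{Proof of Theorem~\ref{thm:comp}}\label{sec:comp}

\begin{thm}\label{thm:comp}
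For each $c\in(1,2)$ there is $\delta>0$ with the following property. Let $V$ be an $L$-Lipschitz map from $\R$ to the closed unit ball of a Hilbert space. Suppose that for every $h>0$ there is a complex measure $\sigma_h$ with $|\sigma_h|(\R)\le1$ and
\begin{equation}\label{eq:spectral}
\langle V(u+h),V(u)\rangle=\int_\R e(\xi u)\,d\sigma_h(\xi)\qquad(u\in\R).
\end{equation}
Then, for all $N\in\N$, the vector
\[
E_N=\frac1N\sum_{n=1}^NV(n^c)-\frac1N\int_0^NV(t^c)\,dt
\]
satisfies $\|E_N\|\lesssim_{c,L}N^{-\delta}$.
\end{thm}

\noindent\textbf{Proof strategy for Theorem~\ref{thm:comp}.}
The difference between a sum and an integral is an average of such differences over short blocks. We use this fact twice. The first use, followed by Cauchy--Schwarz, leads to correlations of $V$ at the shift $h=crt^{c-1}$. Here $t$ runs through a translate of the integers, and $r$ is the distance between two points of a block. The second use makes $t$ a continuous variable, which we can then trade for $h$. Once $h$ is fixed, so is $\sigma_h$, and both $t^c$ and its derivative $ct^{c-1}$ are monomials in $r$. The cancellation comes from the variable $r$.

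\subsection{Reduction to correlations}

Implicit constants in this section may depend on $c$ and $L$. Put $J=\lfloor N^{(2-c)/3}\rfloor$. We may assume that $N$ is so large that $J\ge2$. Then
\begin{equation}\label{eq:J}
J\le J^2N^{c-1}\le N/J,\qquad N\le J^{6/(2-c)}.
\end{equation}
Define a signed measure $\lambda$ on $[0,J]$, of total variation $2$, by
\begin{equation}\label{eq:lambda}
\int\varphi\,d\lambda=\frac1J\sum_{k=1}^J\varphi(k)-\frac1J\int_0^J\varphi(k)\,dk.
\end{equation}
For real $a\in[0,J]$, define $\lambda_a$ by
\begin{equation}\label{eq:lambdaa}
\int\varphi\,d\lambda_a=\int_{\{k\ge a+1\}}\varphi(k-a)\,d\lambda(k).
\end{equation}
Thus $J\lambda_a$ is counting measure on $\Z-a$ minus Lebesgue measure, restricted to the possibly empty interval $[1,J-a]$.

For every continuous scalar or vector function $\varphi$ on $[0,\infty)$ that is bounded by one,
\begin{equation}\label{eq:block}
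\sum_{n=1}^N\varphi(n)-\int_0^N\varphi(t)\,dt=\sum_{n=1}^N\int\varphi(n+k)\,d\lambda(k)+O(J).
\end{equation}
Indeed, the sum on the right is the mean of $\sum_{n=k+1}^{k+N}\varphi(n)-\int_k^{k+N}\varphi$ over $k=1,\dots,J$.

Write $v(t)=ct^{c-1}$. Since $v'$ is positive and decreasing, for $0<t\le t'\le t+3J$ and $0\le k\le J$ we have
\begin{equation}\label{eq:taylor}
v(t')=v(t)+O(Jt^{c-2}),\qquad (t'+k)^c=(t')^c+kv(t)+O(J^2t^{c-2}).
\end{equation}
Finally, set
\[
R(u,h)=\langle V(u+h),V(u)\rangle,\qquad \Phi(t,r)=R(t^c,rv(t)).
\]
The function $R$ is bounded by one and is $2L$-Lipschitz in each variable.

\begin{prop}\label{prop:cs}
We have
\[
\|E_N\|^2\lesssim\frac1J+\frac1N\sup_{0\le a\le J}\left|\int\sum_{n=1}^N\Phi(n+a,r)\,d\lambda_a(r)\right|.
\]
\end{prop}

\begin{proof}
Take $\varphi(t)=V(t^c)$ in \eqref{eq:block} and apply Cauchy--Schwarz in $n$. As $J/N\le1/J$, this gives
\[
\|E_N\|^2\lesssim\frac1J+\frac1N\sum_{n=1}^N\iint\bigl\langle V((n+k)^c),V((n+a)^c)\bigr\rangle\,d\lambda(k)\,d\lambda(a).
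\]
The strip $|k-a|<1$ has $|\lambda|\times|\lambda|$-measure $O(1/J)$. The regions $k\ge a+1$ and $a\ge k+1$ give complex conjugate contributions. In the first region write $k=a+r$. By \eqref{eq:taylor}, the inner product is
\[
R\bigl((n+a)^c,(n+a+r)^c-(n+a)^c\bigr)=\Phi(n+a,r)+O(J^2n^{c-2}).
\]
The errors sum over $n$ to $O(J^2N^{c-1})=O(N/J)$. Integrating in $r$ and then in $a$ finishes the proof.
\end{proof}

\subsection{Replacing the sum by an integral}

For $w,h>0$, put
\[
\Psi(w,h)=\sup_{u\in\R}\left|\int R(u+kw,h)\,d\lambda(k)\right|.
\]
This function is bounded by $2$. It is continuous, being a supremum of functions with a common Lipschitz constant.

\begin{prop}\label{prop:int}
For $a\in[0,J]$ and $r\in[1,J]$,
\[
\left|\sum_{n=1}^N\Phi(n+a,r)-\int_0^N\Phi(t,r)\,dt\right|\le\int_0^N\Psi(v(t),rv(t))\,dt+O(N/J).
\]
\end{prop}

\begin{proof}
Take $\varphi(t)=\Phi(t+a,r)$ in \eqref{eq:block}. Since $\int_0^N\varphi=\int_0^N\Phi(t,r)\,dt+O(J)$, the difference to be estimated is
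\[
\sum_{n=1}^N\int\Phi(n+a+k,r)\,d\lambda(k)+O(J).
\]
For every $t\in(n-1,n]$ and $k\in[0,J]$, \eqref{eq:taylor} gives
\[
\Phi(n+a+k,r)=R\bigl((n+a)^c+kv(t),\,rv(t)\bigr)+O(J^2t^{c-2}).
\]
So the $n$-th term has modulus at most $\Psi(v(t),rv(t))+O(J^2t^{c-2})$. Integrate this bound over $t\in(n-1,n]$, sum over $n$, and use \eqref{eq:J}.
\end{proof}

\subsection{The contribution of a fixed shift}

Put $q=1/(c-1)$ and $H=Jv(N)$. The equation $rv(t)=h$ has the solution
\[
t=t_h(r):=\Bigl(\frac h{cr}\Bigr)^{q}.
\]

\begin{prop}\label{prop:fixed}
There is $\eta=\eta(c)\in(0,1)$ such that, for all $h\in(0,H]$, all $a\in[0,J]$ and all intervals $I$,
\[
\left|\int_IR(t_h(r)^c,h)\,d\lambda_a(r)\right|\lesssim J^{-\eta},\qquad
\int\Psi(h/r,h)\,d|\lambda_a|(r)\lesssim J^{-\eta}.
\]
\end{prop}

\begin{proof}
Fix a Schwartz function $\kappa$ with $\widehat\kappa(0)=1$ and $|\widehat\kappa|\le1_{[-1,1]}$. Since $R$ is Lipschitz, \eqref{eq:spectral} gives, uniformly in $u$,
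\[
R(u,h)=\int R(u-z/J,h)\kappa(z)\,dz+O(1/J)=\int e(\xi u)\widehat\kappa(\xi/J)\,d\sigma_h(\xi)+O(1/J).
\]
In particular,
\[
\Psi(w,h)\le\int_{[-J,J]}|\widehat\lambda(-\xi w)|\,d|\sigma_h|(\xi)+O(1/J).
\]
Up to $O(1/J)$, the two quantities in the proposition are therefore at most
\[
\sup_{|\xi|\le J}\left|\int_Ie\bigl(\xi(h/c)^{cq}r^{-cq}\bigr)\,d\lambda_a(r)\right|
\qquad\text{and}\qquad
\sup_{|\xi|\le J}\int|\widehat\lambda(\xi h/r)|\,d|\lambda_a|(r).
\]
By \eqref{eq:J}, the coefficients $\xi(h/c)^{cq}$ and $\xi h$ have modulus at most $J^B$ for some $B=B(c)\ge1$. The two parts of Lemma~\ref{lem:monomial} now give the two bounds.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:comp}}

Propositions~\ref{prop:cs} and~\ref{prop:int} show that
\[
\|E_N\|^2\lesssim\frac1J+\frac1N\sup_{0\le a\le J}\bigl(|\mathcal I_1(a)|+\mathcal I_2(a)\bigr),
\]
where
\[
\mathcal I_1(a)=\int\!\!\int_0^NR(t^c,rv(t))\,dt\,d\lambda_a(r),\qquad
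\mathcal I_2(a)=\int\!\!\int_0^N\Psi(v(t),rv(t))\,dt\,d|\lambda_a|(r).
\]
For each $r\in[1,J]$ substitute $t=t_h(r)$. Then $v(t)=h/r$, $dt=q\,t_h(r)\,dh/h$, and $0<h\le rv(N)\le H$. With $I_h=\{r\in[1,J]:t_h(r)\le N\}$, Fubini's theorem gives
\begin{align*}
\mathcal I_1(a)&=q\int_0^H\left(\int_{I_h}t_h(r)\,R(t_h(r)^c,h)\,d\lambda_a(r)\right)\frac{dh}h,\\
\mathcal I_2(a)&=q\int_0^H\left(\int_{I_h}t_h(r)\,\Psi(h/r,h)\,d|\lambda_a|(r)\right)\frac{dh}h.
\end{align*}
On the interval $I_h$, the weight $t_h$ is positive, decreasing, and at most $m(h)=\min\{N,(h/c)^q\}$. Thus $t_h(r)=\int_0^{m(h)}1_{\{t_h(r)>z\}}\,dz$ there, and each set $\{r\in I_h:t_h(r)>z\}$ is an interval. By Proposition~\ref{prop:fixed}, both inner integrals are $O(m(h)J^{-\eta})$. Splitting at $h=v(N)$, we find
\[
q\int_0^Hm(h)\,\frac{dh}h=N+qN\log J.
\]
Hence $\|E_N\|^2\lesssim J^{-\eta}\log J$, and Theorem~\ref{thm:comp} holds with $\delta=\eta(2-c)/7$.\hfill$\square$

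\appendix

\section{Exponential sum estimates}\label{app}

We use van der Corput's derivative test in its classical form.

\begin{lemma}[{\cite[Theorems 5.9, 5.11 and 5.13]{Titchmarsh}; see also \cite[(1)]{HB}}]\label{lem:vdc}
Let $d\ge2$ be an integer, $M\ge1$ and $\Lambda>0$. Let $\psi$ be a real $C^d$ function on an interval $I$ of length at most $M$, with $\Lambda\le|\psi^{(d)}|\le C\Lambda$ on $I$. Then
\[
\left|\sum_{n\in I\cap\Z}e(\psi(n))\right|\lesssim_{C,d}M\Lambda^{1/(2^d-2)}+M^{1-2^{2-d}}\Lambda^{-1/(2^d-2)}.
\]
\end{lemma}

\begin{lemma}\label{lem:monomial}
Let $p>0$ and $B\ge1$. There is $\eta=\eta(B)\in(0,1)$ such that the following holds for all integers $J\ge2$, all $a\in[0,J]$, all real $A$ with $|A|\le J^B$, and all intervals $I$. With $\lambda$ and $\lambda_a$ as in \eqref{eq:lambda} and \eqref{eq:lambdaa},
\begin{itemize}
\item[(i)] $\displaystyle\left|\int_Ie(Ar^{-p})\,d\lambda_a(r)\right|\lesssim_{p,B}J^{-\eta}$;
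\smallskip
\item[(ii)] $\displaystyle\int|\widehat\lambda(A/r)|\,d|\lambda_a|(r)\lesssim_BJ^{-\eta}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Part (i).}
Put $\eta_B=2^{-2B-3}$. The range $r\le\sqrt J$ contributes $O(J^{-1/2})$. Split the rest of $I\cap[1,J-a]$ into intervals $I'\subset(M,2M]$, where $M=2^i\sqrt J\le J$ and $i\ge0$. For one such interval, let
\[
\Sigma(b)=\sum_{n\in\Z,\ n+b\in I'}e\bigl(A(n+b)^{-p}\bigr)\qquad(0\le b\le1).
\]
The contribution of $I'$ is $J^{-1}\bigl(\Sigma(\{-a\})-\int_0^1\Sigma(b)\,db\bigr)$. After summing over $M$, part (i) follows with exponent $\eta_B$ once we show
\begin{equation}\label{eq:Sigma}
|\Sigma(b)-\Sigma(b')|\lesssim_{p,B}M^{1-\eta_B}\qquad(0\le b,b'\le1).
\end{equation}

Let $Q=|A|M^{-p}$, so that $Q\le M^{2B}$. For $d\ge1$, the $d$-th derivative of $Ar^{-p}$ has modulus $\asymp_{p,d}QM^{-d}$ on $I'$.

If $Q\le M^{1/2}$, compare the two sums term by term. Apart from $O(1)$ terms at the endpoints, each term changes by $O_p(M^{-1/2})$. The total is $O_p(M^{1/2})$, which gives \eqref{eq:Sigma}.

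If $Q>M^{1/2}$, choose the integer $d$ with $M^{-3/2}<QM^{-d}\le M^{-1/2}$. Then $2\le d\le2B+2$. Since $2^{d-1}\le2^d-2\le2^d$, Lemma~\ref{lem:vdc} gives, for every $b$,
\[
|\Sigma(b)|\lesssim_{p,B}M^{1-1/2^{d+1}}+M^{1-4/2^d+3/2^d}\lesssim M^{1-\eta_B}.
\]
So \eqref{eq:Sigma} holds in this case too.

\medskip
\noindent\textbf{Part (ii).}
As $|\widehat\lambda|$ is even and vanishes at $0$, we may assume $A>0$. We have
\[
\widehat\lambda(x)=K(x)\left(1-\int_0^1e(\theta x)\,d\theta\right),\qquad K(x)=\frac1J\sum_{k=1}^Je(-kx).
\]
Hence $|\widehat\lambda(x)|\lesssim\frac x{1+x}|K(x)|$ for $x>0$. The integral of $|K|^2$ over any interval of length one is $1/J$, so
\[
\int_0^J|\widehat\lambda(A/r)|^2\,dr=A\int_{A/J}^\infty\frac{|\widehat\lambda(x)|^2}{x^2}\,dx\lesssim\frac AJ\sum_{i\ge1}\Bigl(\frac AJ+i\Bigr)^{-2}\le1.
\]
Since $|\lambda_a|=\lambda_a+\frac2J\mathrm{Leb}_{[1,J-a]}$, expanding the square gives
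\[
\int|\widehat\lambda(A/r)|^2\,d|\lambda_a|(r)=\iint\left(\int e\bigl((k-k')A/r\bigr)\,d\lambda_a(r)\right)d\lambda(k)\,d\lambda(k')+O(1/J).
\]
Here $|(k-k')A|\le J^{B+1}$. By part (i) with $p=1$, the right side is $O_B(J^{-\eta_{B+1}})$. Cauchy--Schwarz now proves (ii), and both parts hold with $\eta=\eta_{B+1}/2$.
\end{proof}

\end{document}
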